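\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\ud}{\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The sharp Sobolev threshold for the global stability of the partially damped 2D MHD equations}
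\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Sobolev spaces in which a non-zero constant magnetic field is stable for the 2D incompressible non-resistive MHD equations with velocity damping. For every $s>3/2$, small perturbations in $H^s(\R^2)$ generate unique global solutions, which stay small and converge to zero in $H^s$. No low-frequency assumption is made. Smallness is needed only in $B^{3/2}_{2,1}$, where the problem is also globally well-posed. For every $0<s\le 3/2$ we prove norm inflation in $H^s$, so the range is optimal. This improves a theorem of Jo, Kim, and Lee, which requires smallness in $H^4$ and in three weighted Fourier norms. The proof combines magnetic flux coordinates with a global-in-time bilinear estimate for counter-propagating Alfv\'en waves.
\end{abstract}

\section{Introduction}

A perfectly conducting fluid carries its magnetic field lines along, and the tension of these lines acts back on the fluid. If the fluid is incompressible and loses momentum through friction, its velocity $v$, magnetic field $\mathbf B$, and total pressure $p$ satisfy
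\[
\rd_tv+v+v\cdot\nb v+\nb p=\mathbf B\cdot\nb\mathbf B,\qquad
\rd_t\mathbf B+v\cdot\nb\mathbf B=\mathbf B\cdot\nb v,\qquad \dv v=\dv\mathbf B=0 .
\]
We study these magnetohydrodynamic (MHD) equations on $\R^2$ near the equilibrium $(0,e_1)$. With $\mathbf B=e_1+B$ they read
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\rd_tv+v+v\cdot\nb v-B\cdot\nb B+\nb p=\rd_1B,\\
&\rd_tB+v\cdot\nb B-B\cdot\nb v=\rd_1v,\\
&\dv v=\dv B=0 .
\end{aligned}\right.
\end{equation}

\subsection{Partial dissipation and Alfv\'en waves}

The linearization of \eqref{mhd} is the damped wave equation $\rd_t^2f+\rd_tf=\rd_1^2f$. Modes with $|\xi_1|\ll1$ decay like $e^{-\xi_1^2t}$, however large $\xi_2$ may be. This degeneracy is the obstacle to global estimates. Modes with $|\xi_1|\gg1$ are damped Alfv\'en waves. They are best described by the Els\"asser variables $z^\pm=v\pm B$, which solve
\begin{equation}\label{els}
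\rd_tz^\pm+(\mp e_1+z^\mp)\cdot\nb z^\pm+\tfrac12(z^++z^-)+\nb p=0,\qquad \dv z^\pm=0 .
\end{equation}
Every quadratic term couples two waves that travel in opposite directions. We write $z=(z^+,z^-)$ and identify it with $(v,B)$.

\subsection{Magnetic relaxation}

Solutions of \eqref{mhd} obey the energy law
\begin{equation}\label{energy}
\frac12\frac{\ud}{\ud t}\big(\|v\|_{L^2}^2+\|B\|_{L^2}^2\big)+\|v\|_{L^2}^2=0 .
\end{equation}
In the relaxation scenario of Moffatt \cite{Mo}, this loss of energy brings the fluid to rest and the field to a magnetostatic equilibrium. Near a constant field there is a precise question to ask: for which $s$ does smallness in $H^s(\R^2)$, and nothing else, force the solution to stay small and to relax?

\subsection{Previous work}

Wu, Wu, and Xu \cite{WWX} constructed global solutions of \eqref{mhd} for data that are small in a subspace of $H^{20}\cap W^{6,1}$. The strongest result on $\R^2$ that we know of is the following.

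\begin{theorem}[Jo, Kim, Lee \cite{JKL}]\label{thm_JKL}
Let $m\ge4$ be an integer. If $z_0=(v_0,B_0)$ is divergence-free and
\[
\|z_0\|_{H^m}+\big\||\xi_1|^{\frac12}|\xi|^{-1}\widehat z_0\big\|_{L^2_{\xi_1}L^1_{\xi_2}}
+\big\||\xi|^{-1}\widehat B_0\big\|_{L^1}+\big\||\xi_1|^{-\frac12}\widehat B_0\big\|_{L^1}
\]
is sufficiently small, then \eqref{mhd} has a unique solution in $C([0,\infty);H^m)$.
\end{theorem}

For the same system on a strip and on the torus, see \cite{DYZ,FGZ}. When the damping is replaced by viscosity, global stability goes back to Lin, Xu, and Zhang \cite{LXZ}. In that setting Ding, Pan, and Zhu \cite{DPZ} removed all low-frequency assumptions for $H^2$ data, using primitives of squared Els\"asser variables along the background field. A similar degenerate dissipation occurs for the porous medium and damped Boussinesq equations, where the sharp range found in \cite{BJPW,BC} is $s>2$. See \cite{BCSW,LL} for the porous medium equation on the whole plane.

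The classical local theory for \eqref{mhd} also requires $s>2$. However, Zhang \cite{Zh} discovered that a background field gains half a derivative. For ideal MHD with constant initial magnetic field, that paper proves local well-posedness in Lagrangian coordinates for velocities in $H^s(\R^n)$, $s>\frac{n+1}2$, $n=2,3,4$. Giardi \cite{Gi} also treats the ideal system below the classical threshold by means of the Alfv\'en null structure. The exponent $3/2$ and its source in this structure are therefore already present in the local theory. Our concern is stability for all time and the optimality of the exponent. The proofs below do not rely on \cite{Zh,Gi}.

\subsection{Summary of main result}

\begin{itemize}
\item \textbf{No low-frequency assumption.} All three weighted norms in Theorem~\ref{thm_JKL} are removed.
\item \textbf{Regularity below the Lipschitz class.} The integer $m\ge4$ is replaced by any real $s>3/2$. The endpoint Besov space is included.
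\item \textbf{Relaxation in the top norm.} The solution tends to zero in the space of the data.
\item \textbf{Optimality.} Stability in $H^s$ fails for every $0<s\le3/2$.
\end{itemize}

\subsection{Main result}

Let $(\D_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition with nonnegative radial symbols, supported in $\{|\xi|\le2\}$ for $j=0$ and in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$.

\begin{definition}
We write $\cB=B^{3/2}_{2,1}(\R^2)$ and set
\[
\|f\|_{\cB}=\sum_{j\ge0}2^{3j/2}\|\D_jf\|_{L^2},\qquad
[f]_T=\sum_{j\ge0}2^{3j/2}\sup_{0\le t\le T}\|\D_jf(t)\|_{L^2}.
\]
\end{definition}

If $s>3/2$, then $H^s\subset\cB$, and $[f]_T<\infty$ for every $f\in C([0,T];H^s)$. The pressure in \eqref{els} is always given by $\nb p=-\bbP^\perp(z^-\cdot\nb z^+)$, where $\bbP$ is the Leray projection and $\bbP^\perp=I-\bbP$.

\begin{maintheorem}\label{thm1}
Let $X=H^s(\R^2)$ with $s>3/2$, or let $X=\cB$. There are $\delta,C>0$, depending only on $X$, with the following property. If $(v_0,B_0)\in X$ is divergence-free and
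\[
\|(v_0,B_0)\|_{\cB}\le\delta,
\]
then \eqref{mhd} has a solution $(v,B)\in C([0,\infty);X)$ with these data, and
\begin{gather}
\sup_{t\ge0}\|(v,B)(t)\|_X+\|v\|_{L^2(0,\infty;X)}+\|\rd_1B\|_{L^2(0,\infty;L^2)}\le C\|(v_0,B_0)\|_X,\label{main_bound}\\
\lim_{t\to\infty}\|(v,B)(t)\|_X=0.\label{main_decay}
\end{gather}
For each $T<\infty$ it is the only solution in $C([0,T];X)$ with $[(v,B)]_T<\infty$, a condition that is automatic when $X=H^s$. It depends continuously on the data, from $X$ to $C([0,T];X)$.
\end{maintheorem}

\begin{maintheorem}\label{thm2}
Let $0<s\le3/2$ and $0<\eps<1$. There is a solution $(v,B)\in C^\infty([0,\eps];H^\infty(\R^2))$ of \eqref{mhd} such that
\[
\|(v,B)(0)\|_{H^s}+\|(v,B)(0)\|_{L^\infty}\le\eps,\qquad \|(v,B)(\eps)\|_{H^s}\ge\eps^{-1}.
\]
\end{maintheorem}

Thus, for $s>0$, \emph{the equilibrium $(0,e_1)$ is stable in $H^s(\R^2)$ if and only if $s>3/2$, and it is then asymptotically stable.}

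\begin{remark}
The proof of Theorem~\ref{thm1} has three ingredients.
\begin{enumerate}
\item \emph{Straighten the field lines.} We use the magnetic flux function as the vertical coordinate, so that every transport term contains a horizontal derivative. Such coordinates are classical in plasma physics. Compare the isopycnal coordinates of \cite{BCSW}.
\item \emph{Recover dissipation at the top order.} A cross term in the spirit of \cite{SK,JKL}, with the multiplier $\rd_1(1-\rd_1^2)^{-1}$, controls $\min(|\xi_1|,1)$ times the field without loss of vertical derivatives. Each cubic term then has two factors that are square integrable in time. The bounds on $\|\rd_1v\|_{L^1_tL^\infty}$ and $\|B_2\|_{L^2_tL^\infty}$ used in \cite{JKL} are no longer needed.
\item \emph{Use transversality globally in time.} An interaction functional of Glimm type \cite{Gl} replaces the Lipschitz bound. Its source terms are integrable over all time because of the dissipation.
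\end{enumerate}
\end{remark}

\begin{remark}
Theorem~\ref{thm2} rules out stability and continuous dependence. It does not assert that singularities form. We give no rate in \eqref{main_decay}; already for the linearized system no rate is uniform on a ball of $X$.
\end{remark}

\subsection{Organization of paper}

Section~\ref{sec_pre} contains the bilinear tools, the estimate for differences of solutions, the flux coordinates, and the energy estimate. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec_thm1} and~\ref{sec_thm2}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec_pre}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^2)$, and $\|\cdot\|_T$ for the norm of $L^2([0,T]\times\R^2)$. The space $L^p_TY$ is $L^p(0,T;Y)$. In $L^p_1L^q_2$ the inner norm is taken in the second variable. We set $\tau_hf=f(\cdot-h)$, $k\wedge l=\min(k,l)$, and $k\vee l=\max(k,l)$. Implicit constants are independent of $T$ unless indicated. We often use
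\begin{equation}\label{aniso}
\|f\|_{L^\infty_1L^2_2}^2\le\|f\|\|\rd_1f\|,\qquad \|f\|_{L^2_1L^\infty_2}^2\le\|f\|\|\rd_2f\|,
\end{equation}
and the one-dimensional Bernstein inequality
\begin{equation}\label{bern}
\|\D_kf(x_1,\cdot)\|_{L^\infty(\R)}\ls2^{k/2}\|\D_kf(x_1,\cdot)\|_{L^2(\R)}.
\end{equation}
For functions on $[0,T]\times\R^2$ define the symmetric quantity
\[
\cI(f,g)^2=\sup_{h\in\R}\int_0^T\!\!\int_\R\|f(t,x_1-h,\cdot)\|_{L^2(\R)}^2\|g(t,x_1,\cdot)\|_{L^2(\R)}^2\,\ud x_1\ud t .
\]
The function $\nb\D_kf$ is the convolution of $\D_kf$ with a kernel of $L^1$ norm $O(2^k)$. Hence \eqref{bern} gives, uniformly in $h\in\R^2$,
\begin{equation}\label{Iprod}
\|(\tau_h\D_kf)\,g\|_T+2^{-k}\|(\tau_h\nb\D_kf)\,g\|_T\ls2^{k/2}\,\cI(\D_kf,g).
\end{equation}

The next lemma is a form of the div-curl lemma of Wang and Zhou \cite{WZ}. Interaction estimates for dyadic pieces, uniform under translations, are used in a similar way by Ifrim and Tataru \cite{IT}.

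\begin{lemma}\label{lem_int}
Let $V^\pm$ be bounded vector fields with $V_1^+\le-\frac12$ and $V_1^-\ge\frac12$. Suppose that $f^\pm\in C([0,T];L^2)$ and $F^\pm\in L^1_TL^2$ satisfy
$\rd_t|f^\pm|^2+\dv(V^\pm|f^\pm|^2)=2f^\pm\cdot F^\pm$. Then
\[
\cI(f^+,f^-)^2\le\|f^+(0)\|^2\|f^-(0)\|^2+2\sum_\pm\int_0^T\|f^\mp\|^2\|f^\pm\|\|F^\pm\|\,\ud t .
\]
\end{lemma}

\begin{proof}
The hypotheses are preserved when $(f^+,V^+,F^+)$ is translated, so it suffices to treat $h=0$. Integration in $x_2$ gives $\rd_te^\pm+\rd_1q^\pm=\sigma^\pm$, where
\[
e^\pm=\int|f^\pm|^2\,\ud x_2,\qquad q^+\le-\tfrac12e^+,\qquad q^-\ge\tfrac12e^-,\qquad \|\sigma^\pm\|_{L^1}\le2\|f^\pm\|\|F^\pm\|.
\]
These relations survive convolution in $x_1$ with a nonnegative mollifier. By Fatou's lemma we may therefore assume that $e^\pm,q^\pm,\sigma^\pm$ have been mollified. The nonnegative function $\mathcal M(t)=\iint_{r'<r}e^+(t,r)e^-(t,r')\,\ud r\,\ud r'$ satisfies
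\[
\mathcal M'\le\int(q^+e^--e^+q^-)\,\ud r+\sum_\pm\|\sigma^\pm\|_{L^1}\|e^\mp\|_{L^1}.
\]
The first integral is at most $-\int e^+e^-\ud r$. Integrate in time.
\end{proof}

We also use the operators $\D_j'=2^{-j}\rd_1\D_j$.

\begin{lemma}\label{lem_com}
Let $Y=L^p_TL^q_1L^2_2$ with $1\le p,q\le\infty$. Suppose that
$\|(\tau_h\D_kf)\D_lg\|_Y\le2^{(k\wedge l)/2+l}N_{kl}$ for all $h,k,l$. Then
\[
\|[\D_j,f]g\|_Y+\|[\D'_j,f]g\|_Y\ls\sum_{k\vee l\ge j-3}2^{3(k\wedge l)/2}N_{kl}.
\]
\end{lemma}

\begin{proof}
By the Fourier supports, $[\D_j,\D_kf]\D_lg$ vanishes unless $k\vee l\ge j-3$ and $l\le (j\vee k)+3$. If $K_j$ is the kernel of $\D_j$, then
\[
[\D_j,\D_kf]\D_lg=\int K_j(h)\,(\tau_h\D_kf-\D_kf)\,\tau_h\D_lg\,\ud h .
\]
The difference $\tau_h\D_kf-\D_kf$ is the convolution of $\D_kf$ with a kernel of $L^1$ norm $O(\min(1,2^k|h|))$. Since $Y$ is translation invariant, the integral has norm $\ls\min(1,2^{k-j})2^{(k\wedge l)/2+l}N_{kl}$. Finally, $\min(1,2^{k-j})2^l\ls2^{k\wedge l}$ when $l\le(j\vee k)+3$. The same proof applies to $\D_j'$.
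\end{proof}

\subsection{Local well-posedness}

A solution is called \emph{smooth} if it is $C^\infty$ in time with values in $H^\infty=\bigcap_mH^m$. We use the classical local theory in the following form. Divergence-free data in $H^\infty$ generate a unique smooth solution on a maximal interval $[0,T_*)$, and $\int_0^{T_*}\|\nb z\|_{L^\infty}\ud t=\infty$ if $T_*<\infty$. This follows from the usual $H^m$ energy estimates; see \cite[Section 2.1]{JKL}. For rough solutions we need the following bound on differences.

\begin{proposition}\label{prop_diff}
Let $z,\tilde z\in C([0,T];\cB)$ solve \eqref{els}, with $|z^\pm|,|\tilde z^\pm|\le\frac12$ and $[z]_T,[\tilde z]_T\le M$. Then
\[
\|z-\tilde z\|_{L^\infty_TL^2}\le C(M,T)\|z(0)-\tilde z(0)\|.
\]
\end{proposition}

\begin{proof}
By iteration we may assume that $T\le1$ is small in terms of $M$. Implicit constants in this proof may depend on $M$. Both solutions lie in $C([0,T];H^1\cap L^\infty)\cap C^1([0,T];L^2)$, which justifies the local energy identities required by Lemma~\ref{lem_int}. For divergence-free fields we have
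\begin{equation}\label{swap}
\bbP^\perp(f\cdot\nb g)=\bbP^\perp(g\cdot\nb f).
\end{equation}

\emph{Step 1: the dyadic source terms.} Put $V^\pm=\mp e_1+z^\mp$. Then
\[
(\rd_t+V^\pm\cdot\nb)\D_jz^\pm=F_j^\pm:=-\D_jv-\D_j\nb p-[\D_j,z^\mp]\cdot\nb z^\pm .
\]
Let $m_j=\sum_k2^{-|j-k|/2}2^{3k/2}\|\D_kz\|_{L^\infty_TL^2}$, so that $\sum_jm_j\ls1$ and $m_l\le2^{|l-j|/2}m_j$. We claim that
\begin{equation}\label{source}
\|F_j^\pm\|_T\ls2^{-3j/2}m_j .
\end{equation}
We may assume $z\neq0$. Set $\cI_{kl}=\cI(\D_kz^-,\D_lz^+)$. In each dyadic piece of the pressure, use \eqref{swap} to put the derivative on the factor of lower frequency. Then \eqref{Iprod} and Lemma~\ref{lem_com} give
\[
\|F_j^\pm\|_T\ls2^{-3j/2}m_j+\sum_{k\vee l\ge j-3}2^{3(k\wedge l)/2}\cI_{kl}.
\]
Define $K(\theta)=\sup_{j,\pm}2^{(3/2-\theta)j}m_j^{-1}\|F_j^\pm\|_T$. Summing first over the smaller of $k,l$, we find, uniformly in $0\le\theta\le\frac12$,
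\begin{equation}\label{implic}
\cI_{kl}\le L\,2^{\theta(k\vee l)}2^{-3(k+l)/2}m_km_l\ \text{ for all }k,l
\quad\Longrightarrow\quad K(\theta)\ls1+L .
\end{equation}
By the first inequality in \eqref{aniso}, the hypothesis holds for $\theta=\frac12$ with $L\ls1$. Thus $K(\frac12)<\infty$. If $K(\theta)<\infty$, Lemma~\ref{lem_int} shows that the hypothesis holds for $\theta/2$ with $L\ls(1+K(\theta))^{1/2}$. Hence $K(\theta/2)\ls(1+K(\theta))^{1/2}$, and $K(2^{-n})\ls1$ uniformly in $n$. Letting $n\to\infty$ for each fixed $j$ proves \eqref{source}. The same argument applies to $\tilde z$.

\emph{Step 2: the difference.} By \eqref{swap}, $d=z-\tilde z$ satisfies
\[
(\rd_t+V^\pm\cdot\nb)d^\pm=H^\pm:=-\tfrac12(d^++d^-)-d^\mp\cdot\nb\tilde z^\pm+\bbP^\perp(d^-\cdot\nb\tilde z^++d^+\cdot\nb z^-).
\]
The numbers $D=\|d\|_{L^\infty_TL^2}$ and $H=\sum_\pm\|H^\pm\|_T$ are finite. Lemma~\ref{lem_int} and \eqref{source} give
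\[
\cI(\D_lz^\pm,d^\mp)\ls2^{-3l/2}m_l(D^2+DH)^{1/2},
\]
and likewise for $\tilde z$. Using \eqref{Iprod} and summing in $l$, we get $H\ls D+(D^2+DH)^{1/2}$, so $H\ls D$. The energy inequality now gives $D\le\|d(0)\|+C(M)T^{1/2}D$, and the last term can be absorbed.
\end{proof}

\subsection{Flux coordinates}

Let $B$ be divergence-free with $\|B\|_\cB\le\eps_0$, where $\eps_0$ is a small absolute constant. There is a function $\psi$, unique up to a constant, with $\nb\psi=(-B_2,1+B_1)$. Since $\cB\subset L^\infty$, the map $\Psi(x)=(x_1,\psi(x))$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^2$. We set $\Phi=\Psi^{-1}$.

\begin{lemma}\label{lem_comp}
Let $\Xi\in\{\Phi,\Psi\}$ and $G=\nb\Xi-I$.

\textup{(i)} Multiplication by $G$ is bounded on $L^2$ and $H^1$. Composition with $\Xi$ is bounded on every $L^p$, on $H^r$ for $0\le r\le2$, and on $\cB$. The constants are absolute, and
\begin{equation}\label{comp0}
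\|\D_j((\D_lf)\circ\Xi)\|\ls\min(1,4^{l-j})\|\D_lf\|.
\end{equation}

\textup{(ii)} For $r\ge0$, with constants depending on $r$,
\begin{align}
\|Gf\|_{H^r}+\|f\circ\Xi\|_{H^r}&\ls\|f\|_{H^r}+\|G\|_{H^{r+1}}\|f\|,\label{comp1}\\
\|f\circ\Xi\|_{H^{r+1}}&\ls\|f\|_{H^{r+1}}+\|G\|_{H^{r+1}}\|f\|_{H^1}.\label{comp2}
\end{align}

\textup{(iii)} Let $s\ge1$ and $z=(v,B)\in H^\infty$. If $\|z\|_{H^1}$ is small in terms of $s$, then
$\|G\|_{H^s}\ls\|z\|_{H^s}\approx\|z\circ\Phi\|_{H^s}$.
\end{lemma}

The proof is in the Appendix. For the rest of this section, $z$ is a smooth solution on $[0,T]$ with
\begin{equation}\label{boot}
\sup_{0\le t\le T}\|z(t)\|_\cB\le\eps_0 .
\end{equation}
We take $\eps_0$ so small that $|z^\pm|\le\frac14$. The equation for $B$ says that $\nb(\rd_t\psi+v\cdot\nb\psi)=0$. After adding a function of time to $\psi$, we have $\rd_t\psi+v\cdot\nb\psi=0$. Also $(e_1+B)\cdot\nb\psi=0$. Thus both transport operators in \eqref{els} annihilate $\psi$. The functions
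\[
u=v\circ\Phi,\qquad b=B\circ\Phi,\qquad w^\pm=u\pm b,\qquad \Pi=(\nb p)\circ\Phi
\]
belong to $C^1([0,T];H^\infty)$ and satisfy
\begin{equation}\label{flux}
\rd_tw^\pm+c^\pm\rd_1w^\pm+u+\Pi=0,\qquad c^\pm=\mp1+w_1^\mp .
\end{equation}
We write $w=(w^+,w^-)$. Equivalently,
\begin{equation}\label{flux2}
\rd_tu+u-\rd_1b=b_1\rd_1b-u_1\rd_1u-\Pi,\qquad \rd_tb-\rd_1u=b_1\rd_1u-u_1\rd_1b .
\end{equation}

\subsection{Energy estimates}

For scalar $f$ and vector-valued $g$ put
\[
R_j(f,g)=[\D_j,f]\rd_1g-\tfrac12(\rd_1f)\D_jg,\qquad R_j^\pm=R_j(w_1^\mp,w^\pm).
\]
Then \eqref{flux} gives
\begin{equation}\label{dyadic}
\big(\rd_t+c^\pm\rd_1+\tfrac12(\rd_1c^\pm)\big)\D_jw^\pm=-\D_ju-\D_j\Pi-R_j^\pm .
\end{equation}
Replacing $\D_j$ by $\D_j'$ defines $R'_j(f,g)$ and $R_j'^{\pm}$, and \eqref{dyadic} holds with primes as well. Let
\[
P=(1-\rd_1^2)^{-1},\qquad Q=I-P=-\rd_1^2P .
\]
The quantities to be controlled are
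\begin{gather*}
a_j=\|\D_jw\|_{L^\infty_TL^2}+\|\D_ju\|_T+\|Q^{1/2}\D_jb\|_T+\|\D_j\Pi\|_T+\sum_\pm\big(\|R_j^\pm\|_T+\|R_j'^{\pm}\|_T\big),\\
A=\sum_j2^{3j/2}a_j,\qquad A_s=\Big(\sum_j4^{js}a_j^2\Big)^{1/2},\qquad \tilde a_j=\sum_{l\ge j-3}a_l .
\end{gather*}
Since the solution is smooth, $a_j$ decays faster than any power of $2^{-j}$. Hence $A$ and $A_s$ are finite and continuous in $T$, and $A=\|w(0)\|_\cB$ at $T=0$. We note that
\begin{equation}\label{sum}
\sum_{k\vee l\ge j-3}2^{3(k\wedge l)/2}a_ka_l\le2A\tilde a_j .
\end{equation}
The symbol of $Q^{1/2}$ is $|\xi_1|(1+\xi_1^2)^{-1/2}$. Comparing symbols and then using \eqref{aniso} and \eqref{bern}, we obtain
\begin{align}
\|Q\D_jw\|_T+\|\rd_1P\D_jw\|_T+\|\D_j'w\|_T&\ls a_j,\label{E1}\\
\|P\D_jw\|_{L^\infty_TL^\infty_1L^2_2}+\|\rd_1P\D_jw\|_{L^2_TL^\infty_1L^2_2}&\ls a_j,\label{E2}\\
\|w\|_{L^\infty_TL^\infty}+\|\rd_1w\|_{L^\infty_TL^2_1L^\infty_2}+\|\rd_2w\|_{L^4_TL^\infty_1L^2_2}&\ls A.\label{E3}
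\end{align}

Call a pair $(f,g)$ \emph{admissible in $Y$} if, uniformly in $h,k,l$,
\begin{equation}\label{adm}
\|(\tau_h\D_kf)\,\rd_1\D_lg\|_Y+\|(\tau_h\D_kg)\,\rd_1\D_lf\|_Y\ls2^{(k\wedge l)/2+l}a_ka_l .
\end{equation}
For such a pair,
\begin{equation}\label{adm2}
\|[\D_j,f]\rd_1g\|_Y+\|R_j(f,g)\|_Y+\|R'_j(f,g)\|_Y\ls A\tilde a_j .
\end{equation}
Indeed, the commutators are covered by Lemma~\ref{lem_com} and \eqref{sum}. Summing the second term of \eqref{adm} in $l$ gives $\|(\rd_1f)\tau_h\D_jg\|_Y\ls Aa_j$. This also bounds $(\rd_1f)\D_j'g$, because $\D_j'g$ is the convolution of $\D_jg$ with a kernel of bounded $L^1$ norm.

\begin{lemma}\label{lem_bil}
The pair $(w^-,w^+)$ is admissible in $L^2([0,T]\times\R^2)$, componentwise.
\end{lemma}

\begin{proof}
Let $f=\D_kw^\mp$ and $g=\D_l'w^\pm$. By \eqref{dyadic} they satisfy the hypotheses of Lemma~\ref{lem_int}, with velocities $(c^\mp,0)$ and $(c^\pm,0)$. Their sources obey $\|F_f\|_T\ls a_k$ and $\|F_g\|_T\ls a_l$. We have $\|f\|_{L^\infty_TL^2}\le a_k$ and, by \eqref{E1}, $\|g\|_{L^\infty_TL^2}+\|g\|_T\ls a_l$. Therefore
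\[
\cI(f,g)^2\ls a_k^2a_l^2+\|f\|_{L^\infty_TL^2}^2\|g\|_T\|F_g\|_T+\|f\|_{L^\infty_TL^2}\|g\|_{L^\infty_TL^2}\|g\|_T\|F_f\|_T\ls a_k^2a_l^2 .
\]
Now apply \eqref{Iprod} to the factor of lower frequency.
\end{proof}

\begin{proposition}\label{prop_eng}
For every $j\ge0$,
\begin{equation}\label{eng}
a_j\ls\|\D_jw(0)\|+A\tilde a_j+\|\D_j\Pi\|_T .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_bil} and \eqref{adm2},
\begin{equation}\label{Rbound}
\|[\D_j,w_1^\mp]\rd_1w^\pm\|_T+\|R_j^\pm\|_T+\|R_j'^{\pm}\|_T\ls A\tilde a_j .
\end{equation}
We call a function of time an \emph{error} if its $L^1(0,T)$ norm is $\ls(A\tilde a_j+\|\D_j\Pi\|_T)a_j$.

\emph{Step 1: the energy.} Pair \eqref{dyadic} with $\D_jw^\pm$ and average over the signs:
\begin{equation}\label{eng1}
\frac12\frac{\ud}{\ud t}\big(\|\D_ju\|^2+\|\D_jb\|^2\big)+\|\D_ju\|^2
=-\big\la\D_j\Pi+\tfrac12(R_j^++R_j^-),\D_ju\big\ra-\tfrac12\la R_j^+-R_j^-,\D_jb\ra .
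\end{equation}
We show that the right side is an error. For the first term this follows from \eqref{Rbound}. In the second, write $\D_jb=Q\D_jb+\phi$, where $\beta=Pb$ and $\phi=\D_j\beta$. The contribution of $Q\D_jb$ is an error by \eqref{Rbound} and \eqref{E1}. By bilinearity, what remains is
\[
\tfrac12\la R_j^+-R_j^-,\phi\ra=\la R_j(u_1,Qb)-R_j(Qb_1,u),\phi\ra+\la R_j(u_1,\beta)-R_j(\beta_1,u),\phi\ra .
\]
The pairs $(u_1,Qb)$ and $(Qb_1,u)$ are admissible in $L^1_TL^1_1L^2_2$, by \eqref{bern}, \eqref{E1}, and the Cauchy--Schwarz inequality in $(t,x_1)$. So the first term on the right is an error by \eqref{adm2} and \eqref{E2}.

In the last term, $\la u_1\rd_1\phi+\frac12(\rd_1u_1)\phi,\phi\ra=0$. Integrating by parts to remove the derivative from $u$, we find that this term equals
\begin{equation}\label{low}
\big\la\D_j(u_1\rd_1\beta+u\,\rd_1\beta_1)-\tfrac12(\rd_1\beta_1)\D_ju,\ \phi\big\ra+\big\la\D_j(\beta_1u)-\beta_1\D_ju,\ \rd_1\phi\big\ra .
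\end{equation}
By \eqref{bern} and \eqref{E1},
\[
\|\D_ku\,\rd_1\D_l\beta\|_{L^1_TL^1_1L^2_2}+\|\D_ku\,\D_l\beta\|_{L^2_TL^1_1L^2_2}\ls2^{(k\wedge l)/2}a_ka_l .
\]
Only indices with $k\vee l\ge j-3$ contribute to \eqref{low}. Hence \eqref{low} is an error by \eqref{sum} and \eqref{E2}.

\emph{Step 2: the cross term.} Let $\Gamma_j=-\la\D_ju,\rd_1P\D_jb\ra$, so that $|\Gamma_j|\le\frac12\|\D_ju\|\|\D_jb\|$. By \eqref{flux2},
\begin{equation}\label{eng2}
\Gamma_j'+\|Q^{1/2}\D_jb\|^2=\|Q^{1/2}\D_ju\|^2+\la\D_ju,\rd_1P\D_jb\ra+\mathcal N_j .
\end{equation}
Here $\mathcal N_j$ is a linear combination of terms $\la\D_j\Pi,\theta\ra$ and $\la\D_j(f\rd_1g),\theta\ra$, with $(f,g)=(w_1^\mp,w^\pm)$ and $\theta\in\{\rd_1P\D_ju,\rd_1P\D_jb\}$. By \eqref{E1} and \eqref{E2},
\[
\|\theta\|_T+\|\rd_1\theta\|_T+\|\theta\|_{L^2_TL^\infty_1L^2_2}\ls a_j .
\]
Thus the pressure term is an error. Next,
\[
\la\D_j(f\rd_1g),\theta\ra=\big\la[\D_j,f]\rd_1g+f\rd_1P\D_jg,\ \theta\big\ra-\big\la Q\D_jg,\ (\rd_1f)\theta+f\rd_1\theta\big\ra .
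\]
By \eqref{E3}, $\|(\rd_1f)\theta\|_T+\|f\rd_1\theta\|_T\ls Aa_j$. Together with \eqref{Rbound} and \eqref{E1}, this shows that $\mathcal N_j$ is an error.

Add twice \eqref{eng1} to \eqref{eng2}. Since $\|\rd_1P\D_jb\|\le\|Q^{1/2}\D_jb\|$, the quantity
\[
\frac{\ud}{\ud t}\big(\|\D_ju\|^2+\|\D_jb\|^2+\Gamma_j\big)+\frac12\|\D_ju\|^2+\frac12\|Q^{1/2}\D_jb\|^2
\]
is bounded above by an error. Integration in time controls the first three terms of $a_j$. With \eqref{Rbound} we obtain
$a_j^2\ls\|\D_jw(0)\|^2+(A\tilde a_j+\|\D_j\Pi\|_T)a_j$, which implies \eqref{eng}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Global existence}\label{sec_thm1}

Proposition~\ref{prop_eng} reduces the a priori estimate to a bound on the pressure. We repeatedly use the following case of Young's inequality:
\begin{equation}\label{young}
\Big\|2^{j\sigma}\sum_{l\ge j-3}x_l\Big\|_{\ell^q_j}\ls_\sigma\|2^{j\sigma}x_j\|_{\ell^q_j},\qquad\sigma>0,\quad q\in\{1,2\}.
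\end{equation}

\begin{proposition}\label{prop_p}
Let $z$ be a smooth solution satisfying \eqref{boot} and $A\le1$. Then
\begin{equation}\label{p1}
\|\rd_1z\|_T\ls A,\qquad\sum_j2^{3j/2}\|\D_j\Pi\|_T\ls A^2 .
\end{equation}
If $s>3/2$ and $A$ is small in terms of $s$, then also $\|\Pi\|_{L^2_TH^s}\ls_sAA_s$.
\end{proposition}

\begin{proof}
\emph{Low frequencies.} We have $(\rd_1z)\circ\Phi=\rd_1w-b_2\rd_2w$. The map $\Phi$ preserves each vertical line, and $\rd_2B_2=-\rd_1B_1$. So \eqref{aniso} gives
\[
\|b_2\|_{L^4_TL^2_1L^\infty_2}=\|B_2\|_{L^4_TL^2_1L^\infty_2}\ls A^{1/2}\|\rd_1z\|_T^{1/2}.
\]
By \eqref{E1} and \eqref{E3}, $\|\rd_1z\|_T\ls A+A^{3/2}\|\rd_1z\|_T^{1/2}$. This proves the first bound in \eqref{p1}. Next,
\[
-\D p=\rd_1\big[\rd_1(z_1^-z_1^+)\big]+\rd_2\big[\rd_1(z_1^-z_2^++z_2^-z_1^+)+\rd_2(z_2^-z_2^+)\big].
\]
As $\rd_2z_2^\pm=-\rd_1z_1^\pm$, both brackets are pointwise $\ls|z||\rd_1z|$. The boundedness of the Riesz transforms yields
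\begin{equation}\label{plow}
\|\nb p\|_T\ls A^2,\qquad\|\nb p\|_{L^{4/3}}\ls\|z\|_{L^4}\|\rd_1z\| .
\end{equation}

\emph{High frequencies.} Write $\{f,g\}=\rd_1f\rd_2g-\rd_2f\rd_1g$. Incompressibility gives
$\D p=\{z_1^+,z_2^-\}+\{z_1^-,z_2^+\}$. Since $\det\nb\Psi=1+B_1$,
\begin{equation}\label{jac}
\D p=(1+B_1)\,J\circ\Psi,\qquad J=\{w_1^+,w_2^-\}+\{w_1^-,w_2^+\}.
\end{equation}
Every term of $J$ has the form $\rd_2w^\mp\,\rd_1w^\pm$. Hence Lemma~\ref{lem_bil} gives
\[
\|\D_jJ\|_T\ls\sum_{k\vee l\ge j-3}2^{(k\wedge l)/2+k+l}a_ka_l\ls A\sum_{l\ge j-3}2^la_l .
\]
By \eqref{young},
\begin{equation}\label{J}
\sum_j2^{j/2}\|\D_jJ\|_T\ls A^2,\qquad\|J\|_{L^2_TH^{s-1}}\ls_sAA_s .
\end{equation}
Now write
\[
\Pi=\big((1-\D)^{-1}\nb p\big)\circ\Phi-SJ,\qquad Sf=\Big(\nb(1-\D)^{-1}\big[(1+B_1)f\circ\Psi\big]\Big)\circ\Phi .
\]
By Lemma~\ref{lem_comp}(i) and \eqref{plow}, the first term is $O(A^2)$ in $L^2_TH^2$. The same lemma shows that $S$ maps $L^2$ to $H^1$ and $H^1$ to $H^2$, uniformly in time. Thus
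$\|\D_jS\D_lJ\|_T\ls2^{-j}\min(1,2^{l-j})\|\D_lJ\|_T$. Multiply by $2^{3j/2}$, sum in $j$ and $l$, and use \eqref{J}. This proves \eqref{p1}.

Finally, let $A$ be small in terms of $s$. By Lemma~\ref{lem_comp}(iii), $\|G\|_{L^\infty_TH^s}\ls A_s$ for both changes of variables. From \eqref{jac}, \eqref{comp1}, \eqref{plow}, and \eqref{J} we get
\[
\|\nb p\|_{L^2_TH^1}\ls A^2,\qquad \|\nb p\|_{L^2_TH^s}\ls A^2+AA_s+A_sA^2 .
\]
Since $A\le1$ and $A\ls_sA_s$, the last assertion follows from \eqref{comp2}.
\end{proof}

\begin{proposition}\label{prop_smooth}
For each $s>3/2$ there is $\delta_s>0$ such that the following holds. If $z_0\in H^\infty$ is divergence-free and $\|z_0\|_\cB\le\delta_s$, then the smooth solution is global. For all $T$ it satisfies \eqref{boot}, $A\le1$, and
\begin{align}
A+[z]_T+\|v\|_{L^2_T\cB}+\|\rd_1z\|_T&\ls\|z_0\|_\cB,\label{apriori1}\\
A_s+\|z\|_{L^\infty_TH^s}+\|v\|_{L^2_TH^s}&\ls_s\|z_0\|_{H^s}.\label{apriori2}
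\end{align}
\end{proposition}

\begin{proof}
As long as \eqref{boot} holds and $A\le1$, we may sum \eqref{eng} using \eqref{young} and \eqref{p1}. With Lemma~\ref{lem_comp}(i) this gives
\[
A\ls\|z_0\|_\cB+A^2,\qquad[z]_T+\|v\|_{L^2_T\cB}\ls A .
\]
The function $A$ is continuous in $T$ and is initially $\ls\|z_0\|_\cB$. If $\delta_s$ is small, a continuity argument therefore gives \eqref{boot}, $A\le1$, and \eqref{apriori1} for all $T<T_*$.

Summing \eqref{eng} in $\ell^2$ with weight $2^{js}$ gives $A_s\ls_s\|w(0)\|_{H^s}+AA_s$. After decreasing $\delta_s$ we absorb the last term. Lemma~\ref{lem_comp}(iii) and \eqref{comp2} then give \eqref{apriori2}. We take $\delta_s$ so small that \eqref{apriori2} also holds with exponent $3$. Then $\|\nb z\|_{L^\infty}$ is bounded on $[0,T_*)$, so $T_*=\infty$.
\end{proof}

The next estimate shows that energy cannot accumulate near $\xi_1=0$.

\begin{proposition}\label{prop_decay}
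The solutions in Proposition~\ref{prop_smooth} satisfy, for $T>0$ and $0<\mu<1$,
\begin{equation}\label{decay}
\|z(T)\|^2\ls\int_{|x_1|>\mu^{-1/2}}|z_0|^2\,\ud x+\mu^{1/4}+\mu^{-2}T^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $E$ be the Fourier projection onto $\{|\xi_1|\le\mu\}$. The Hausdorff--Young and H\"older inequalities give $\|Ef\|_{L^4}\ls\mu^{1/4}\|Ef\|_{H^1}$. By \eqref{flux2},
\[
\frac12\frac{\ud}{\ud t}\|E(u,b)\|^2\le\la b_1\rd_1b-u_1\rd_1u-\Pi,Eu\ra-\la u_1\rd_1b+u\,\rd_1b_1,Eb\ra-\la b_1u,E\rd_1b\ra .
\]
Estimate each left entry in $L^{4/3}$, using \eqref{plow} for $\Pi$, and each right entry in $L^4$. Since $\|\rd_1b\|+\|E\rd_1b\|_{H^1}\ls\|Q^{1/2}b\|_{H^1}$, the right side is
\[
\ls\mu^{1/4}A\big(\|u\|_{H^1}+\|Q^{1/2}b\|_{H^1}+\|\rd_1z\|\big)^2 .
\]
Its time integral is $\ls\mu^{1/4}$. Split $w(0)$ at $|x_1|=\mu^{-1/2}$ and use $\|Ef\|\ls\mu^{1/2}\|f\|_{L^1_1L^2_2}$ on the inner part. As $\Phi$ preserves $x_1$, it follows that $\sup_t\|Ew(t)\|^2$ is bounded by the first two terms of \eqref{decay}. Finally, $\|z(t)\|$ is nonincreasing by \eqref{energy}, so
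\[
\|z(T)\|^2\ls\frac1T\int_0^T\|w\|^2\ud t\le\sup_t\|Ew(t)\|^2+\mu^{-2}T^{-1}\|\rd_1w\|_T^2 .
\]
By \eqref{E1}, $\|\rd_1w\|_T\ls A\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Write $X=B^s_{2,q}$, where either $s>3/2$ and $q=2$, or $s=3/2$ and $q=1$. Choose $\delta$ so that Proposition~\ref{prop_smooth} applies with exponent $s+1$, and also with exponent $s$ if $q=2$.

\emph{Existence.} We use the approximation method of Bona and Smith \cite{BS}. Let $z^n$ be the global smooth solution with data $z_0^n=\sum_{j\le n}\D_jz_0$; note that $\|z_0^n\|_\cB\le\delta$. Put $c_n=\sum_j2^{-|n-j|}2^{js}\|\D_jz_0\|$, a sequence in $\ell^q$. Propositions~\ref{prop_smooth} and~\ref{prop_diff} give
\[
\|z^n\|_{L^\infty_TH^{s+1}}\ls2^nc_n,\qquad\|z^{n+1}-z^n\|_{L^\infty_TL^2}\ls_T2^{-ns}c_n .
\]
Hence $2^{js}\|\D_j(z^{n+1}-z^n)\|_{L^\infty_TL^2}\ls_T2^{-|j-n|}c_n$. Summing in $n$, we see that $z^n$ converges in $C([0,T];X)$ for every $T$, and that the limit satisfies
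\begin{equation}\label{tail}
\|z-z^N\|_{L^\infty_TX}\ls_T\|(c_n)_{n\ge N}\|_{\ell^q}.
\end{equation}
The limit solves \eqref{els}. It inherits \eqref{main_bound}, \eqref{decay}, $|z^\pm|\le\frac14$, and $\sup_T[z]_T\ls\delta$.

\emph{Uniqueness.} Let $\tilde z$ be another solution in the stated class with the same data. If $z$ and $\tilde z$ agree at some time, then $|\tilde z^\pm|\le\frac12$ for a short time afterwards. They agree on that interval by Proposition~\ref{prop_diff}. By continuity they agree on $[0,T]$.

\emph{Continuous dependence.} The right side of \eqref{tail} tends to zero as $N\to\infty$, uniformly on compact sets of data. For fixed $N$, the map $z_0\mapsto z^N$ is continuous into $C([0,T];X)$, by interpolation between Proposition~\ref{prop_diff} and the $H^{s+1}$ bound. Thus $z_0\mapsto z$ is continuous.

\emph{Relaxation.} Letting $T\to\infty$ and then $\mu\to0$ in \eqref{decay} gives $\|z(t)\|\to0$. Since $\sup_T[z]_T<\infty$, dominated convergence gives $\|z(t)\|_\cB\to0$.

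Now let $X=H^s$. Let $w^n$ be $z^n$ in its own flux coordinates, and put $\bar a_j=\liminf_n\sup_{t\ge0}\|\D_jw^n(t)\|$. By \eqref{apriori2} and Fatou's lemma, $\sum_j4^{js}\bar a_j^2<\infty$. Fix $t$ and normalize all flux functions at that time to vanish at the origin; this only translates $w^n(t)$. Since $z^n(t)\to z(t)$ uniformly, the corresponding maps $\Psi^n$ and $\Phi^n$ converge locally uniformly. So $w^n(t)\to w(t):=z(t)\circ\Phi(t)$ locally uniformly, and hence weakly in $L^2$. Therefore
\[
\|\D_jw(t)\|\le\min\big(\bar a_j,\,C\|z(t)\|\big).
\]
Dominated convergence gives $\|w(t)\|_{H^s}\to0$. By \eqref{comp2},
$\|z(t)\|_{H^s}\ls(1+\|B(t)\|_{H^s})\|w(t)\|_{H^s}\to0$. \qed

\section{Proof of Theorem~\ref{thm2}: Norm inflation}\label{sec_thm2}

Since $H^{3/2}(\R)$ does not embed in $W^{1,\infty}(\R)$, a thin magnetic shear layer can be small in $H^{3/2}$ and have a large slope. An Alfv\'en wave in this layer travels at different speeds on neighboring field lines, so its vertical frequency grows. This is the familiar phase mixing of Alfv\'en waves \cite{HP}, which we justify for the nonlinear system by geometric optics.

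For $0<\eta\le1$ put $\|f\|_{H^3_\eta}^2=\sum_{|\alpha|\le3}\eta^{2|\alpha|}\|\rd^\alpha f\|^2$. Set
\[
\mathcal L^\pm(z)=(\rd_t\mp\rd_1)z^\pm+z^\mp\cdot\nb z^\pm+\tfrac12(z^++z^-),
\]
so that \eqref{els} reads $\bbP\mathcal L^\pm(z)=0$. The following perturbation lemma is proved in the Appendix.

\begin{lemma}\label{lem_stab}
For each $L$ there are $c_L,C_L>0$, independent of $\eta$, with the following property. Let $z_a\in C^\infty([0,1];H^\infty)$ be divergence-free. Suppose that $\eta^{|\alpha|-1}|\rd^\alpha z_a|\le L$ for $1\le|\alpha|\le4$, and that
\[
\mathcal E:=\sum_\pm\sup_{0\le t\le1}\|\bbP\mathcal L^\pm(z_a)\|_{H^3_\eta}\le c_L\eta^2 .
\]
Then the smooth solution with data $z_a(0)$ exists on $[0,1]$, and $\sup_{0\le t\le1}\|z-z_a\|_{H^3_\eta}\le C_L\mathcal E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\gamma>0$ be small and $M$ large; they will be fixed at the end in terms of $\eps$ and $s$. The parameters $n,k,\eta,R$ below are then chosen in that order.

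\emph{Step 1: the shear.} Take a real $\phi_0\in C_c^\infty(\R)$ with $\phi_0(Y)=Y^2/2$ near $0$, and set
\[
\phi(Y)=\frac Mn\sum_{i=1}^n4^{-i}\phi_0(2^iY),\qquad\Theta=\phi' .
\]
Then $\Theta(Y)=MY$ on an open interval $I\ni0$. The $L^2$ and $H^4$ norms of the summands show that
$2^{5j/2}\|\D_j[4^{-i}\phi_0(2^i\cdot)]\|_{L^2(\R)}\ls2^{-|i-j|}$, with one-dimensional dyadic blocks. Hence $\|\phi\|_{H^{5/2}}\ls Mn^{-1/2}$. Fix $n$ so that $\|\Theta\|_{H^{3/2}(\R)}\le\gamma$.

\emph{Step 2: the wave profile.} For $k\ge1$ let
\[
\nb_k=(ik,\rd_Y),\qquad\nb_k^\perp=(-\rd_Y,ik),\qquad\Lambda_k=(k^2-\rd_Y^2)^{1/2}.
\]
Let $\bbP_k$ be the orthogonal projection of $L^2(\R;\mathbb C^2)$ onto $\{\nb_k\cdot U=0\}$. It is a bounded Fourier multiplier. A field $U\in H^\infty$ in its range equals $\nb_k^\perp(U_2/ik)$, and a field in its kernel equals $\nb_k(U_1/ik)$.

Choose $\rho\in C_c^\infty(I)$ with $\|\rho\|_{L^2}=1$. Put $\lambda(t)=(1+M^2t^2)^{1/2}$ and $\nu(t)=(-Mt,1)/\lambda(t)$, and define
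\[
W=\nb_k^\perp\Big(\frac{\rho\,e^{ikMtY}}{ik\lambda}\Big)=e^{ikMtY}\Big(\rho\,\nu-\frac{\rho'}{ik\lambda}e_1\Big).
\]
On $[0,1]$ we have $(\rd_t-ik\Theta)W=\rho e^{ikMtY}\nu'+O_{L^2}(k^{-1})$. The vector $\nu'$ is parallel to $(1,Mt)$, and
\[
\rho e^{ikMtY}(1,Mt)=\nb_k\big(\rho e^{ikMtY}/ik\big)+O_{L^2}(k^{-1}).
\]
Therefore $\rd_tW-ik\bbP_k(\Theta W)=O_{L^2}(k^{-1})$. Let $U$ solve
\begin{equation}\label{U}
\rd_tU=ik\bbP_k(\Theta U)-\tfrac12U,\qquad U(0)=\gamma k^{-s}W(0).
\end{equation}
This is a bounded linear ODE in every $H^m(\R)$, and $U=\bbP_kU$. The operator $ik\bbP_k\Theta$ is skew-adjoint on the range of $\bbP_k$. Duhamel's formula thus gives
\[
U(t)=\gamma k^{-s}e^{-t/2}\big(\rho e^{ikMtY}\nu(t)+O_{L^2}(k^{-1})\big).
\]
At $t=\eps$, the fraction of its $L^2$ mass at frequencies $|\xi|\le kM\eps/2$ tends to zero as $k\to\infty$. We can therefore fix $k$ so that
\begin{equation}\label{growth}
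\|\Lambda_k^sU(0)\|_{L^2}\le2\gamma,\qquad\|\Lambda_k^sU(\eps)\|_{L^2}\ge\tfrac12\gamma(M\eps/2)^s .
\end{equation}
We also define a corrector $\tilde U$ by
\begin{equation}\label{Ut}
2ik\tilde U=\bbP_k\big(\Theta'U_2e_1-\tfrac12U\big).
\end{equation}

\emph{Step 3: the approximate solution.} Fix, independently of all parameters, real functions $\chi_0\in C_c^\infty(\R)$ with $\chi_0=1$ on $[-3,3]$ and $\kappa\in C_c^\infty(-1,1)$ with $\|\kappa\|_{L^2}=1$. Let $\chi^\pm(t,x_1)$ solve
\[
(\rd_t\mp\rd_1)\chi^\pm+\tfrac12(\chi^++\chi^-)=0,\qquad\chi^\pm(0)=\pm\chi_0 .
\]
By finite speed of propagation, $\chi^\pm=\pm1$ for $|x_1|\le2$ and $0\le t\le1$. This region contains the support of
\[
g(t,x_1)=\kappa(x_1+t)e^{ik(x_1+t)/\eta}.
\]
Let $\nb^\perp=(-\rd_2,\rd_1)$, and evaluate all profiles at $Y=x_2/\eta$. Define $z_a^\pm=\bar z^\pm+\zeta^\pm$ by
\[
\bar z^\pm=-\eta^2\nb^\perp(\chi^\pm\phi),\qquad
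\zeta^+=\eta^2\re\nb^\perp\Big(\frac{gU_2}{ik}\Big),\qquad
\zeta^-=\eta^3\re\nb^\perp\Big(\frac{g\tilde U_2}{ik}\Big).
\]
Write $f=O(\eta^m)$ if, for every $\alpha$ and uniformly in $0\le t\le1$ and $0<\eta\le1$,
\[
\|\rd^\alpha f\|_{L^\infty}+\eta^{-1/2}\|\rd^\alpha f\|\le C_\alpha\eta^{m-|\alpha|}.
\]
The constants may depend on the profiles fixed above. Then
\[
\bar z^\pm=\eta\chi^\pm\Theta e_1+O(\eta^2),\qquad\zeta^+=\eta\re(gU)+O(\eta^2),\qquad\zeta^-=\eta^2\re(g\tilde U)+O(\eta^3).
\]

The pair $\bar z$ solves the linear part of the system exactly. Moreover $\bar z^\mp\cdot\nb\bar z^\pm=O(\eta^2)$, because $\rd_1\bar z=O(\eta)$ and $\bar z_2^\pm=O(\eta^2)$. Every quadratic term containing $\zeta^-$ is $O(\eta^2)$. On the support of $g$ we have $\bar z^\pm=\pm\eta\Theta e_1$. Finally, $(\rd_t-\rd_1)g=0$. It follows that
\begin{align*}
\mathcal L^+(z_a)&=\eta\re\big[g\,(\rd_tU-ik\Theta U+\tfrac12U)\big]+O(\eta^2),\\
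\mathcal L^-(z_a)&=\eta\re\big[g\,(2ik\tilde U-\Theta'U_2e_1+\tfrac12U)\big]+O(\eta^2).
\end{align*}
By \eqref{U} and \eqref{Ut}, each expression in parentheses has the form $\nb_kq$ with $q\in H^\infty$. Since $\eta g\nb_kq=\nb(\eta^2gq)+O(\eta^2)$, we obtain $\|\bbP\mathcal L^\pm(z_a)\|_{H^3_\eta}\le C\eta^{5/2}$.

As $z_a=O(\eta)$, Lemma~\ref{lem_stab} applies for small $\eta$. It provides a smooth solution $z$ on $[0,1]$ with $z(0)=z_a(0)$ and $\|z-z_a\|_{H^s}\le C\eta^{5/2-s}$.

\emph{Step 4: the norms.} Terms that are $O(\eta^2)$ have $H^s$ norm at most $C\eta^{5/2-s}$. By Plancherel's theorem and dominated convergence, as $\eta\to0$,
\begin{align*}
\eta^{s-3/2}\|\eta\chi^\pm\Theta\|_{H^s(\R^2)}&\to\|\chi^\pm(t)\|_{L^2(\R)}\|\Theta\|_{\dot H^s(\R)},\\
\eta^{s-3/2}\|\eta\re(gU)\|_{H^s(\R^2)}&\to2^{-1/2}\|\Lambda_k^sU(t)\|_{L^2(\R)}.
\end{align*}
For the second limit, note that $gU$ and its conjugate concentrate near $\xi_1=k/\eta$ and $\xi_1=-k/\eta$, so they are asymptotically orthogonal. Since $s\le3/2$, we have $\|\Theta\|_{\dot H^s}\le\gamma$. In view of \eqref{growth}, we can fix $\eta$ so that $\|z(0)\|_{L^\infty}\le\gamma$ and
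\begin{equation}\label{one}
\|z(0)\|_{H^s}\le C_0\gamma\,\eta^{3/2-s},\qquad\|z(\eps)\|_{H^s}\ge\gamma\big(c_0(M\eps)^s-C_0\big)\eta^{3/2-s}.
\end{equation}
Here $c_0,C_0>0$ are absolute constants.

\emph{Step 5: superposition.} Let $N=\lceil\eta^{2s-3}\rceil$, so that $1\le N\eta^{3-2s}\le2$. Put
\[
z_R(t,x)=\sum_{i=1}^Nz(t,x-iRe_1).
\]
The derivatives of $z_R$ are bounded independently of $R$. The set $\{z(t):0\le t\le1\}$ is compact in $H^5$, so the products of distinct translates tend to zero as $R\to\infty$. Thus $\sup_t\|\bbP\mathcal L^\pm(z_R)\|_{H^3}\to0$. Apply Lemma~\ref{lem_stab} with scale parameter $1$. For large $R$, the smooth solution $Z_R$ with data $z_R(0)$ exists on $[0,1]$, and $\|Z_R-z_R\|_{H^3}\to0$. Consequently
\[
\|Z_R(t)\|_{H^s}\to N^{1/2}\|z(t)\|_{H^s},\qquad\|Z_R(0)\|_{L^\infty}\to\|z(0)\|_{L^\infty}.
\]
By \eqref{one}, for large $R$,
\[
\|Z_R(0)\|_{H^s}+\|Z_R(0)\|_{L^\infty}\le2(C_0+1)\gamma,\qquad\|Z_R(\eps)\|_{H^s}\ge\gamma\big(c_0(M\eps)^s-C_0-1\big).
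\]
Take $\gamma$ to be a small absolute multiple of $\eps$. Since $s>0$, a large $M$ then gives the theorem.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem_comp}}

(i) For $\Xi=\Psi$ the nonzero entries of $G$ are $-B_2$ and $B_1$. For $\Xi=\Phi$ they are $b_2/(1+b_1)$ and $-b_1/(1+b_1)$, where $b=B\circ\Phi$. A bi-Lipschitz map acts boundedly on $L^p$ and $W^{1,p}$, and $\cB\subset L^\infty\cap H^1\cap W^{1,4}$. For small $\eps_0$ we therefore have, in both cases,
\[
\|G\|_{L^\infty}+\|G\|_{H^1}+\|\nb G\|_{L^4}\le1 .
\]
Since $H^1\subset L^4$, multiplication by $G$ is bounded on $L^2$ and $H^1$. The chain rule
\begin{equation}\label{chain}
\nb(f\circ\Xi)=(I+G)^\top(\nb f)\circ\Xi
\end{equation}
shows that composition is bounded on $H^2$, and interpolation covers $0\le r\le2$. The $L^2$ and $H^2$ bounds give \eqref{comp0}. Summing \eqref{comp0} gives the bound on $\cB$.

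(ii) The product estimate in \eqref{comp1} is trivial for $r=0$. For $r>0$ we use Bony's decomposition \cite[Chapter 2]{BCD}. The terms in which $G$ has lower or comparable frequency are bounded by $\|G\|_{L^\infty}\|f\|_{H^r}$. The remaining paraproduct is bounded by $\|G\|_{H^{r+1}}\|f\|$, because $\|\sum_{k\le j}\D_kf\|_{L^\infty}\ls2^j\|f\|$.

The composition estimate in \eqref{comp1} holds for $0\le r\le1$ by (i). If it holds for some $r$, then \eqref{chain} and the product estimate give \eqref{comp2} for that $r$. By interpolation,
\[
\|G\|_{H^{r+1}}\|f\|_{H^1}\le\big(\|G\|_{H^1}\|f\|_{H^{r+1}}\big)^{\frac1{r+1}}\big(\|G\|_{H^{r+2}}\|f\|\big)^{\frac r{r+1}}.
\]
Hence \eqref{comp2} for $r$ implies \eqref{comp1} for $r+1$. Induction proves both estimates.

(iii) Put $w=z\circ\Phi\in H^\infty$. The formulas for $G$ and Moser's composition estimate give $\|\nb\Psi-I\|_{H^s}\ls\|z\|_{H^s}$ and $\|\nb\Phi-I\|_{H^s}\ls\|w\|_{H^s}$. By \eqref{comp2} and (i),
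\[
\|w\|_{H^s}\ls\|z\|_{H^s}+\|z\|_{H^1}\|w\|_{H^s},\qquad\|z\|_{H^s}\ls\|w\|_{H^s}+\|z\|_{H^1}\|z\|_{H^s}.
\]
The last terms can be absorbed when $\|z\|_{H^1}$ is small. \qed

\subsection{Proof of Lemma~\ref{lem_stab}}

The difference $r=z-z_a$ is divergence-free, vanishes at $t=0$, and solves
\[
(\rd_t\mp\rd_1)r^\pm+\bbP\big((z_a^\mp+r^\mp)\cdot\nb r^\pm+r^\mp\cdot\nb z_a^\pm\big)+\tfrac12(r^++r^-)=-\bbP\mathcal L^\pm(z_a).
\]
Apply $\eta^{|\alpha|}\rd^\alpha$ for $|\alpha|\le3$, pair with $\eta^{|\alpha|}\rd^\alpha r^\pm$, and sum. The transport terms in which all derivatives fall on $\nb r^\pm$ vanish. The other terms containing $z_a$ are $\ls L\|r\|_{H^3_\eta}^2$ by the Leibniz rule. For the terms quadratic in $r$ we use Moser's inequality
$\|[\rd^\alpha,r^\mp\cdot\nb]r^\pm\|\ls\|\nb r\|_{L^\infty}\|\nb^{|\alpha|}r\|$.
The rescaled Sobolev inequality gives $\|\nb r\|_{L^\infty}\ls\eta^{-2}\|r\|_{H^3_\eta}$. Thus
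\[
\frac{\ud}{\ud t}\|r\|_{H^3_\eta}\ls\big(L+\eta^{-2}\|r\|_{H^3_\eta}\big)\|r\|_{H^3_\eta}+\mathcal E .
\]
As long as $\|r\|_{H^3_\eta}\le\eta^2$ and $t\le1$, Gr\"onwall's inequality gives $\|r\|_{H^3_\eta}\le C_L\mathcal E$. With $c_L=(2C_L)^{-1}$ this improves the assumed bound. So the estimate persists, $\nb z$ stays bounded, and the solution exists on $[0,1]$. \qed

\end{document}
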